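\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (#2)\textbf{.}\ }

\title{A microscopic derivation of a degenerate parabolic-parabolic\\ chemotaxis system for flux-limited dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chemotaxis system with flux-saturated diffusion and taxis of \cite{BBNS} is shown to be the hydrodynamic limit of a stochastic particle system. Cells propose Gaussian steps and accept them on the basis of a noisy comparison of either crowding or signal. The square-root flux limiter results from averaging these decisions. When the maximal tactic speed is below the diffusive one, convergence to the entropy solution holds on every finite time interval, in smooth bounded domains of any dimension, and for bounded initial densities that may vanish and jump. The rate is algebraic for data of bounded variation. The relativistic heat equation is included as a special case. For it, in one dimension, the scaling condition is shown to be sharp: with too few cells, the macroscopic profile does not move.
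\end{abstract}

\section{Introduction}
The subject of this paper is the microscopic origin of the chemotaxis system
\begin{subequations}\label{sys}
\begin{align}
&\partial_t c=\nabla\cdot\left(\frac{c\nabla c}{\sqrt{c^2+|\nabla c|^2}}-\chi c\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}\right)+f_c(c,v),\label{sysc}\\
&\partial_t v=D_v\Delta v+f_v(c,v)\label{sysv}
\end{align}
\end{subequations}
for a cell density $c$ and a chemoattractant concentration $v$ in a bounded domain with impermeable boundary. Bellomo, Bellouquid, Nieto, and Soler \cite{BBNS} proposed it as a replacement for the Keller--Segel model. The latter transports cells with the velocities $-\nabla\ln c$ and $\chi\nabla v$. In \eqref{sysc} these become
\[
-\Phi(\nabla\ln c)\quad\text{and}\quad\chi\Phi(\nabla v),\qquad\text{where }\Phi(\xi):=\frac{\xi}{\sqrt{1+|\xi|^2}},
\]
so that both mechanisms are flux-limited (FL). For $\chi=0$ and $f_c=0$, \eqref{sysc} is the relativistic heat equation of Rosenau \cite{Ros} and Brenier \cite{Bre}.

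Solutions of FL diffusion equations carry discontinuous fronts and have to be understood in an entropy sense. The theory for single equations is due to Andreu, Caselles, and Maz\'on \cite{ACM}, see also the survey \cite{CCCSS}. Bellomo and Winkler \cite{BW1,BW2} studied positive radial solutions of a parabolic-elliptic version of \eqref{sys}, finding boundedness for $\chi<1$ and blow-up for $\chi>1$. Zhigun \cite{Z} constructed global entropy solutions of the fully parabolic system for $0<\chi<1$ and general bounded data.

Much less is known about why a population should obey \eqref{sys}. For Keller--Segel systems with linear diffusion there are rigorous derivations from particles, beginning with that of Stevens \cite{St}; see \cite{FT} for a more recent one. FL taxis combined with linear diffusion was derived from a kinetic equation in \cite{PVW}. The multiscale derivations of FL \emph{diffusion}, such as those in \cite{BBNS,DKSS}, are formal; we refer to the review \cite{Zrev}. The optimal transport scheme of \cite{Bre} does converge \cite{MP}, but there the limiter is encoded in a specially chosen cost. We are not aware of a rigorous derivation of the relativistic heat equation from a stochastic particle system, even for smooth solutions in one dimension.

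Here we give such a derivation for the whole system \eqref{sys}. The cells follow an elementary rule. At a rate proportional to $1/\delta$, a cell at $x$ probes the point $y=x+\delta Z$, where $Z$ is a standard Gaussian vector. It moves there if it perceives $y$ to be better than $x$, and its perception has a Gaussian error $\delta\zeta$. Depending on which of two clocks has rung, `better' means a lower logarithm of the cell density or a higher signal. The link with \eqref{sysc} is the classical identity (cf.\ \cite{Bus})
\begin{equation}\label{key}
\sqrt{2\pi}\,\E\big[Z\,\mathbf 1_{\{Z\cdot\xi+\zeta>0\}}\big]=\frac{\xi}{\sqrt{1+|\xi|^2}}.
\end{equation}
Thus the particular limiter in \eqref{sys} is the mean response of a cell that makes noisy comparisons. Our main Theorem \ref{main} turns this observation into a limit theorem in the range of $\chi$ treated in \cite{Z}. Vacuum, fronts, the boundary, and cell division and death are all allowed.

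Two obstacles have to be overcome. First, the jump rates are singular functions of the fluctuating occupation numbers, while the limit equation is degenerate and its solutions are discontinuous. Second, an error in $c$ changes the drift, which displaces the fronts and so feeds back into the error. We deal with the first obstacle by comparing both the particles and the entropy solution with one classical solution of a problem with regularised drift and data. The comparison rests on monotonicity of the flux, an idea familiar from monotone schemes \cite{CM}, attractive particle systems \cite{Rez}, and nonlocal diffusion \cite{AMRT}. For the second obstacle we show by a Bernstein-type computation that, at each positive time, the gradient of the classical solution is no more concentrated than the area of a hypersurface. This reduces the feedback to a logarithmic loss, which is absorbed as in Yudovich's uniqueness proof \cite{Yu}.

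Sections \ref{Sprelim} and \ref{Sset} contain the notation, the model, and the results. A priori bounds for the particles are obtained in Section \ref{Sapri} and those for the classical solutions in Section \ref{Sclass}. The two comparisons are carried out in Section \ref{Scomp} and combined in Section \ref{Sconv}. Section \ref{Sfrozen} concerns the sharpness of the scaling. A consistency estimate is deferred to Appendix \ref{App}.

\section{Preliminaries}\label{Sprelim}
We fix $T>0$ and a smooth bounded domain $\Om\subset\R^d$, $d\ge1$, with outer unit normal $\nu$. We write $\Om_t:=(0,t)\times\Om$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$. Let $\rho\in C^\infty(\R^d)$ have bounded derivatives, satisfy $\Om=\{\rho>0\}$, and equal the signed distance to $\partial\Om$ near $\partial\Om$.

\subsection{BV functions}
For $0\le c\in BV(\Om)\cap L^\infty(\Om)$ we denote by $\nabla c$, $D^sc$, and $D^cc$ the absolutely continuous, singular, and Cantor parts of $Dc$. Further, $\tilde c$ is the approximate limit, $\Sigma_c$ is the jump set, $c^-<c^+$ are the one-sided limits, and $e_c:=D^sc/|D^sc|$. Define a measure $\mu_c$ on $\Om\times[0,\infty)$ by
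\[
\int\Psi\,d\mu_c:=\int_\Om\Psi(x,\tilde c(x))\,d|D^cc|+\int_{\Sigma_c}\int_{c^-}^{c^+}\Psi(x,k)\,dk\,d\mathcal H^{d-1}.
\]
The chain rule \cite[Theorems 3.96 and 3.99]{AFP} gives
\begin{equation}\label{chain}
D\big(\Psi(\cdot,c)\big)=(\nabla_x\Psi+\Psi_k\nabla c)\,dx+e_c\int\Psi_k(\cdot,k)\,\mu_c(\cdot,dk)
\end{equation}
for $\Psi\in C^1$, and also for Lipschitz, piecewise $C^1$ functions of $k$ alone.

\subsection{The Neumann heat semigroup}
Let $S_t$ be the semigroup generated by $D_v\Delta$ with Neumann boundary conditions, and set $\cD F(t):=\int_0^tS_{t-s}F(s)\,ds$. The kernel of $S_t$ obeys the Gaussian bounds \cite{EI}
\begin{equation}\label{gauss}
|\partial_t^iD_x^j\cK_t(x,y)|\le Ct^{-\frac{d+2i+j}2}e^{-\frac{|x-y|^2}{Ct}},\qquad 0<t\le T+1.
\end{equation}
Derivatives in $y$ are estimated in the same way, by symmetry and the semigroup property.

\begin{Lemma}\label{Lheat}
For $0<t\le T$ and $0<\eps\le e^{-1}$,
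\begin{align}
&\|\nabla S_t\phi\|_1+t^{-1/2}\|S_t\phi-\phi\|_1\le C\|\phi\|_{BV},\label{heatBV}\\
&\|D^2\cD F\|_{L^1(\Om_t)}\le C\ln(1/\eps)\|F\|_{L^1(\Om_t)}+C\eps\big(1+\|F\|^2_{L^2(\Om_t)}\big).\label{CZ}
\end{align}
\end{Lemma}
\begin{proof}
Both $S_t\phi-\phi$ and $\nabla S_t\phi$ are integrals of $\phi(y)-\phi(x)$, against $\cK_t$ and $\nabla_x\cK_t$, respectively. Extending $\phi$ to $BV(\R^d)$ and using \eqref{gauss} gives \eqref{heatBV}.

The operator $D^2\cD$ is bounded in $L^2(\Om_T)$. By \eqref{gauss} its kernel is a Calder\'on--Zygmund kernel for the parabolic metric, so it is of weak type $(1,1)$ \cite{CW}. Hence $|\Om_t\cap\{|D^2\cD F|>s\}|$ is at most a constant multiple of each of $1$, $s^{-1}\|F\|_{L^1(\Om_t)}$, and $s^{-2}\|F\|_{L^2(\Om_t)}^2$. Integrating these bounds over $(0,\eps)$, $(\eps,1/\eps)$, and $(1/\eps,\infty)$ yields \eqref{CZ}.
\end{proof}

\subsection{Further notation}
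Let $\gamma$ be the standard Gaussian density on $\R^d$, $\gamma_\delta:=\delta^{-d}\gamma(\cdot/\delta)$, and
\[
G(s):=\int_{-\infty}^se^{-\tau^2/2}\,d\tau,\qquad g(s):=G(s)-G(-s).
\]
Integration by parts proves \eqref{key} in the form
\begin{equation}\label{key2}
\frac12\int z\,g(z\cdot\xi)\gamma(z)\,dz=\int z\,G(z\cdot\xi)\gamma(z)\,dz=\xi\int e^{-(z\cdot\xi)^2/2}\gamma(z)\,dz=\Phi(\xi).
\end{equation}
In double integrals over $\Om\times\Om$ we abbreviate $\gamma_\delta=\gamma_\delta(y-x)$. For $\psi$ on $\Om$ and an antisymmetric $j$ on $\Om\times\Om$, set
\[
[\psi]_\delta:=\frac1\delta\iint\gamma_\delta\,|\psi(y)-\psi(x)|,\qquad
\langle j,\psi\rangle_\delta:=\frac1{2\delta}\iint\gamma_\delta\,j(x,y)\big(\psi(y)-\psi(x)\big).
\]
The basic example of such a flux is
\[
j[u,\phi](x,y):=u(x)\,G\Big(\frac{\phi(y)-\phi(x)}\delta\Big)-u(y)\,G\Big(\frac{\phi(x)-\phi(y)}\delta\Big).
\]
Logarithms of ratios are read with the conventions $0/0=1$, $k/0=\infty$ for $k>0$, and $\ln0=-\infty$.

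Constants $C$ and exponents $m$ are positive and may change from line to line. They may depend on $T$, on the data of the problem, on the solution $(c,v)$ fixed in Theorem \ref{main}, and on the bound in \eqref{inimom}. They do not depend on the parameters of the particle system or on the regularisation parameters $\eps$ and $\sigma$.

\section{Problem setting and main result}\label{Sset}
We supplement \eqref{sys} with no-flux conditions for $c$ and $v$ and with initial values $c_0$ and $v_0$. Our assumptions are
\begin{subequations}\label{ass}
\begin{align}
&0\le\chi<1,\qquad D_v>0,\\
&f_c(c,v)=c\,r(c,v),\qquad r\in C^2([0,\infty)^2)\text{ is Lipschitz and bounded above},\\
&f_v\in C^1([0,\infty)^2)\text{ is Lipschitz},\qquad f_v(\cdot,0)\ge0,\\
&0\le c_0\in L^\infty(\Om),\qquad 0\le v_0\in C^2(\overline\Om),\qquad\partial_\nu v_0=0.
\end{align}
\end{subequations}
They cover logistic growth $r=1-c$ and the Keller--Segel kinetics $f_v=c-v$.

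\begin{Definition}[Entropy solution]\label{Dent}
A pair of nonnegative functions $(c,v)$ is an entropy solution on $[0,T]$ if the following holds.
\begin{enumerate}
\item For some $p_0>d+2$, $v\in L^{p_0}(0,T;W^{2,p_0}(\Om))\cap W^{1,p_0}(0,T;L^{p_0}(\Om))$ solves \eqref{sysv} with $\partial_\nu v=0$ and $v(0)=v_0$. In particular, $v\in C([0,T];C^1(\overline\Om))$.
\item The function $c\in L^\infty(\Om_T)$ is weakly continuous in time, $c(0)=c_0$, $c(t)\in BV(\Om)$ for a.a.\ $t$, and $\|c(\cdot)\|_{BV}\in L^1(0,T)$. With $J:=c\,\Phi(\nabla c/c)-\chi c\,\Phi(\nabla v)$, taken to be zero where $c=0$,
\begin{equation}\label{weak}
\frac d{dt}\int_\Om c\varphi=\int_\Om-J\cdot\nabla\varphi+f_c(c,v)\varphi\qquad\text{for all }\varphi\in W^{1,1}(\Om).
\end{equation}
\item For all truncations $\cT(k)=\min\{\max\{k,k_1\},k_2\}$, $0\le k_1<k_2$, it holds in the sense of distributions in $\Om_T$ that
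\begin{equation}\label{ent}
\partial_t\!\int_0^c\!\cT+J\cdot\nabla\cT(c)-\nabla\cdot(J\cT(c))-f_c(c,v)\cT(c)\le-\tfrac12|D^s\cT^2(c)|+\tfrac\chi2D^s\cT^2(c)\cdot\Phi(\nabla v).
\end{equation}
\end{enumerate}
\end{Definition}

These requirements are part of the solution concept in \cite{Z}. By \cite[Theorem 3.8]{Z}, an entropy solution exists for every $T$ if \eqref{ass} holds and $\chi>0$. Taking a constant signal, one also gets existence for $\chi=0$ and $r=r(c)$.

We turn to the microscopic model. Each cell has mass $1/N$, and the step length is $\delta\in(0,1]$. The domain is divided into finitely many Borel sets $Q$ of positive measure, called compartments. Let $Q_x$ be the one containing $x$, let $\Pi$ denote averaging over compartments, and set
\[
h:=\max_Q\operatorname{diam}Q,\qquad n:=N\min_Q|Q|.
\]
If $\eta_Q$ is the number of cells in $Q$, then
\[
c_N(x):=\frac{\eta_{Q_x}}{N|Q_x|}\qquad\text{and}\qquad c_N^\circ(x):=\frac{\eta_{Q_x}-1}{N|Q_x|}
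\]
are the density of all cells and the density of the other cells as seen by a cell in $Q_x$.

\begin{Definition}[Particle system]\label{Dpart}
The signal solves $\partial_tv_N=D_v\Delta v_N+f_v(c_N,v_N)$ with $\partial_\nu v_N=0$ and $v_N(0)=v_0$. Every cell has two independent Poisson clocks, of rates $\sqrt{2\pi}/\delta$ and $\chi\sqrt{2\pi}/\delta$. When one of them rings, the cell independently draws a uniformly distributed point $x$ of its compartment and standard Gaussian variables $Z\in\R^d$ and $\zeta\in\R$. It moves to the compartment of $y:=x+\delta Z$ if $y\in\Om$ and
\begin{align*}
\ln\big(c_N^\circ(x)/c_N(y)\big)+\delta\zeta&>0&&\text{(first clock: dispersal)},\\
v_N(y)-v_N(x)+\delta\zeta&>0&&\text{(second clock: taxis)}.
\end{align*}
In addition, the cell divides at rate $\Pi r_+(c_N,v_N)$ and dies at rate $\Pi r_-(c_N,v_N)$, where $r_\pm$ are the positive and negative parts of $r$.
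\end{Definition}

This is a piecewise deterministic Markov process. The number of cells is dominated by a Yule process of rate $\sup r_+$, so there is no explosion. We let $N\to\infty$, with $\delta$ and the compartments depending on $N$, and assume that
\begin{align}
&\vartheta_N:=\delta+\frac h\delta+\frac1{n\delta}+\E\|c_N(0)-c_0\|_1\to0,\label{scal}\\
&\sup_N\E\|c_N(0)\|_{p_*}^{p_*}<\infty,\qquad p_*:=2(d+2).\label{inimom}
\end{align}

\begin{Theorem}[Hydrodynamic limit]\label{main}
Assume \eqref{ass}, \eqref{scal}, and \eqref{inimom}, and let $(c,v)$ be an entropy solution on $[0,T]$. Then
\begin{equation}\label{conv}
\E\sup_{0\le t\le T}\Big(\|c_N(t)-c(t)\|_{L^1(\Om)}+\|v_N(t)-v(t)\|_{C^1(\overline\Om)}\Big)\to0\qquad\text{as }N\to\infty.
\end{equation}
If moreover $c_0\in BV(\Om)$, then the left-hand side is at most $C\vartheta_N^\kappa$, with $C,\kappa>0$ independent of $N$.
\end{Theorem}

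The product $n\delta$ is the typical difference between occupation numbers one step apart. The next result shows that the condition $n\delta\to\infty$ reflects a change in the behaviour of the model.

\begin{Theorem}[Too few cells]\label{frozen}
Let $\Om=(0,1)$ be divided into intervals of equal length $h\le\delta$, and let $\chi=0$ and $r=0$. Assume \eqref{inimom}, $\E\|c_N(0)-c_0\|_1\to0$, $\delta\to0$, and $n\delta\to0$. Then
\[
\E\Big|\int_\Om(c_N(t)-c_0)\psi\Big|\to0\qquad\text{for all }t\ge0\text{ and }\psi\in C_c^\infty(\Om).
\]
\end{Theorem}

A smooth nonconstant $c_0$ is not a steady state of \eqref{weak}, so \eqref{conv} fails in this regime.

\begin{Remark}
\begin{enumerate}
\item One may take $\eta_Q(0)=\lfloor N\int_Qc_0\rfloor$. For compartments of volume comparable to $h^d$, the length $h$ can be chosen so that \eqref{scal} holds whenever $\delta\to0$ and $N\delta^{d+1}\to\infty$.
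\item In physical units, give the first clock the rate $\sqrt{2\pi}V_0/\delta$ and the error $\delta(V_0/D_c)\zeta$. By \eqref{key}, the dispersal flux is then $-D_c\,c\nabla c/\sqrt{c^2+(D_c/V_0)^2|\nabla c|^2}$, as in \cite{BBNS}. The maximal speed is set by the probing frequency, and the diffusivity by this frequency together with the accuracy of sensing.
\item The particle system does not refer to $(c,v)$. As a by-product, entropy solutions are therefore unique under \eqref{ass}. Uniqueness was left open in \cite{Z}.
\item We do not treat $\chi\ge1$ or the borderline case where $n\delta$ has a finite positive limit. The exponent $\kappa$ that we obtain depends on $T$ and is not claimed to be optimal.
\end{enumerate}
\end{Remark}

In Sections \ref{Sapri}--\ref{Sconv} we work under the assumptions of Theorem \ref{main}, with $N$ so large that $h\le\delta$ and $n\delta\ge1$.

\section{A priori bounds for the particle system}\label{Sapri}
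Moves from $dx$ to $dy$ occur at rate $N\delta^{-1}\gamma_\delta\,c_N(x)\alpha(x,y)\,dx\,dy$, where
\[
\alpha(x,y):=G\Big(\frac1\delta\ln\frac{c_N^\circ(x)}{c_N(y)}\Big)+\chi G\Big(\frac{v_N(y)-v_N(x)}\delta\Big).
\]
The net flux is $\cJ_N(x,y):=c_N(x)\alpha(x,y)-c_N(y)\alpha(y,x)$. It is close to $\cJ[c_N,v_N]$, where
\[
\cJ[u,w]:=j[u,-\ln u]+\chi j[u,w].
\]
Indeed, if $\eta_{Q_x}\ge2$, then $0\le\ln(c_N/c_N^\circ)(x)\le2/\eta_{Q_x}$, and otherwise $c_N(x)\le1/n$. Since $G$ is bounded and Lipschitz,
\begin{equation}\label{self}
|\cJ_N-\cJ[c_N,v_N]|\le\frac C{n\delta}.
\end{equation}

Let $\Gamma(t,x,k)$ be constant in $x$ on compartments, $C^1$ in $t$, and convex and $C^2$ in $k$. By Dynkin's formula, $\int_\Om\Gamma(t,x,c_N)\,dx$ is the sum of a local martingale and an absolutely continuous process, whose derivative we call the drift. One event changes $c_N$ by $\pm1/(N|Q|)$ on at most two compartments $Q$. Taylor's formula therefore bounds the contributions of the moves and of divisions and deaths to the drift by
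\begin{align}
&\langle\cJ_N,\Gamma_k(c_N)\rangle_\delta+\frac C{n\delta}\iint\gamma_\delta\,c_N(x)\Gamma^*(x,y),\label{moves}\\
&\int_\Om\Gamma_k(c_N)f_c(c_N,v_N)+\frac1n\int_\Om c_N|r(c_N,v_N)|\,\Gamma^*(x,x),\label{births}
\end{align}
respectively. Here $\Gamma^*(x,y)$ is the supremum of $\Gamma_{kk}$ over $Q_x\cup Q_y$ and $0\le k\le\max\{c_N(x),c_N(y)\}+1/n$.

\begin{Lemma}\label{Lapri}
It holds that
\[
\sup_{t\le T}\E\|c_N(t)\|_{p_*}^{p_*}+\E\int_0^T\Big([c_N^2]_\delta+\|v_N\|_{H^2}^2\Big)dt\le C.
\]
\end{Lemma}
\begin{proof}
Take $\Gamma(k)=(1+k)^p$ with $p\in\{2,p_*\}$. Deaths decrease $\int\Gamma(c_N)$. The contribution of divisions and the second term in \eqref{moves} are at most $C\int\Gamma(c_N)$. With $k:=c_N(x)$ and $k':=c_N(y)$, the first term in \eqref{moves} equals
\[
-\frac1\delta\iint_{\{k>k'\}}\gamma_\delta\,\cJ_N(x,y)\big(\Gamma'(k)-\Gamma'(k')\big).
\]
Since $\chi<1$ and $g(\infty)=\sqrt{2\pi}>1$, there is $s_0>0$ with $g(s_0)=\chi\sqrt{2\pi}+1-\chi$. If $k-1/n>e^{s_0\delta}k'$, then
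\[
\cJ_N(x,y)\ge kG(s_0)-kG(-s_0)-\chi\sqrt{2\pi}\,k=(1-\chi)k.
\]
For the remaining pairs with $k>k'$ we have $k-k'\le C\delta(1+k)$ and $|\cJ_N|\le Ck$. Altogether, the drift is at most
\[
-\frac{1-\chi}\delta\iint_{\{k>k'\}}\gamma_\delta\,k\big(\Gamma'(k)-\Gamma'(k')\big)+C\int_\Om\Gamma(c_N).
\]
For $p=2$ we have $k(\Gamma'(k)-\Gamma'(k'))\ge k^2-k'^2$. Stopping when the number of cells becomes large and using the lemmas of Gronwall and Fatou gives the bounds for $c_N$. The bound for $v_N$ follows from maximal $L^2$ regularity, because $f_v$ is Lipschitz.
\end{proof}

\section{Classical solutions for a fixed regularised signal}\label{Sclass}
Let $0<\sigma\le\eps\le e^{-1}$, and define
\[
L:=\ln(1/\eps),\qquad w:=S_{\eps^2}v,\qquad b:=\chi\Phi(\nabla w),\qquad u_0:=S_{\sigma^2}c_0+\sigma.
\]
With the bounded function $f:=f_v(c,v)$ we have
\begin{equation}\label{wduh}
w(t)=S_{t+\eps^2}v_0+\cD(S_{\eps^2}f)(t),\qquad S_{t+\eps^2}v_0=S_{T+1}v_0-D_v\int_{t+\eps^2}^{T+1}S_s\Delta v_0\,ds.
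\end{equation}
So \eqref{gauss} gives $|D^jw|\le C+C\int_{\eps^2}^{T+1}s^{-j/2}ds$, whence
\begin{equation}\label{bbounds}
|w|+|\nabla w|\le C,\qquad|D^2w|+|Db|\le CL,\qquad|D^2b|\le C/\eps.
\end{equation}
Moreover, $|b|\le\chi$, $b\cdot\nu=0$ on $\partial\Om$, and all spatial derivatives of $w$ are Lipschitz in time.

\begin{Lemma}\label{Lclass}
The problem
\begin{equation}\label{equ}
\partial_tu=\nabla\cdot\big(u\Phi(\nabla\ln u)-ub\big)+f_c(u,w),\qquad\partial_\nu u=0,\qquad u(0)=u_0,
\end{equation}
has a positive classical solution on $[0,T]\times\overline\Om$. It satisfies
\begin{align}
&\|u\|_{L^\infty(\Om_T)}+\|\nabla u\|_{L^1(\Om_T)}\le C,\label{u1}\\
&\|1/u\|_{L^\infty(\Om_T)}+\|\nabla\ln u\|_{L^\infty(\Om_T)}+\|\ln u\|_{L^2(0,T;H^2(\Om))}\le C\sigma^{-m},\label{u2}
\end{align}
and, for all $y\in\R^d$, $R>0$, and $0<t\le T$,
\begin{equation}\label{frost}
\int_{\Om\cap B_R(y)}|\nabla u(t)|\,dx\le CR^{d-1}\Big(1+RL+\frac Rt\Big).
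\end{equation}
\end{Lemma}
\begin{proof}
We use the abbreviations
\[
\ell:=\ln u,\quad\xi:=\nabla\ell,\quad W:=\sqrt{1+|\xi|^2},\quad P:=\Phi(\xi),\quad V:=b-P,\quad U:=uW,\quad\tilde r:=r(u,w),
\]
and $D_t:=\partial_t+V\cdot\nabla$. The equation reads
\begin{equation}\label{eql}
D_t\ell=-\nabla\cdot V+\tilde r,\qquad\partial_\nu\ell=0.
\end{equation}
By the standard theory of quasilinear parabolic equations \cite[Chapters VIII and XIII]{Lie}, it has a local solution in $C^{2+\alpha,1+\alpha/2}$. This solution continues as long as $\ell$ and $\nabla\ell$ stay bounded, the equation then being uniformly parabolic. By Schauder estimates, $D^3\ell$ and $\nabla\partial_t\ell$ are continuous up to $\partial\Om$ for $t>0$. It thus suffices to prove the estimates on the interval of existence.

\step{1}{Bounds of order zero}
Since $P\cdot\xi\ge W-1$,
\begin{equation}\label{coerc}
V\cdot\xi\le-(1-\chi)W+1.
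\end{equation}
Hence $\frac d{dt}\int u^p+(1-\chi)(p-1)\int|\nabla u^p|\le Cp^2\int u^p$ for $p\ge2$. Moser iteration, exactly as in \cite[Lemma 4.1]{Z}, gives $u\le C$. In particular, $|\tilde r|\le C$ and $|\nabla\tilde r|\le CW$. Comparing \eqref{eql} with a spatially constant function yields $u\ge\sigma e^{-CLT}\ge\sigma^m$.

Next, test \eqref{equ} with $\phi\ln u$ for a smooth $\phi=\phi(x)\ge0$. By \eqref{coerc} and the boundedness of $u\ln u$,
\begin{equation}\label{cacc}
\int_{t_1}^{t_2}\!\!\int_\Om\phi U\le C\int_\Om\phi+C(t_2-t_1)\int_\Om(\phi+|\nabla\phi|).
\end{equation}
As $|\nabla u|\le U$, the choice $\phi=1$ completes the proof of \eqref{u1}.

\step{2}{An equation for $W$}
Differentiating \eqref{eql} gives $D_t\xi_i=-\xi_j\partial_iV_j-\partial_i\nabla\cdot V+\partial_i\tilde r$, with summation over repeated indices. Let $\Lambda:=\partial_jP_i\,\partial_iP_j$. We multiply by $P_i$ and use
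\[
P_i\xi_j\partial_iP_j+P_i\partial_i\partial_jP_j=\frac1u\partial_j(uP_i\partial_iP_j)-\Lambda.
\]
The result is
\begin{equation}\label{eqW}
D_tW=\frac1u\nabla\cdot\big(u(P\cdot\nabla)P\big)-\Lambda-P\cdot\nabla(\nabla\cdot b)+E,\qquad|E|\le CLW.
\end{equation}
Set $B:=I-P\otimes P$ and $A:=D\Phi(\xi)=B/W\ge W^{-3}I$. Then $DP=AD^2\ell$ and $\Lambda=|A^{1/2}D^2\ell\,A^{1/2}|^2$. Consequently,
\begin{equation}\label{Lam}
(\nabla\cdot P)^2\le d\Lambda,\qquad|D^2\ell|^2\le W^6\Lambda,\qquad(P\cdot\nabla)P=B\nabla\ln W.
\end{equation}
On $\partial\Om$ the field $P$ is tangential. Differentiating $P\cdot\nu=0$ along $P$, we get
\begin{equation}\label{bdry}
|\partial_\nu\ln W|=|\nu\cdot(P\cdot\nabla)P|=|P\cdot(P\cdot\nabla)\nu|\le C_0\qquad\text{on }\partial\Om,
\end{equation}
with $C_0$ depending only on $\Om$.

\step{3}{Gradient bound}
Let $\theta:=-(C_0+1)\rho$ and $Y:=\ln W-\theta$. By \eqref{bdry}, $\partial_\nu Y<0$, so spatial maxima of $Y$ are interior. At such a point, $\nabla Y=0$, $B:D^2Y\le0$, and $(P\cdot\nabla)P=B\nabla\theta$. Also, $B\xi=\xi/W^2$ and $\nabla\cdot B=-(\nabla\cdot P)P-(P\cdot\nabla)P$. Thus, at that point,
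\[
\frac1u\nabla\cdot\big(uB(\nabla Y+\nabla\theta)\big)\le C(1+|\nabla\cdot P|)\le C+\Lambda.
\]
With \eqref{eqW} and \eqref{bbounds} this gives $\partial_tY\le CL+C/(\eps W)$. Since $W(0)\le C\sigma^{-2}$, the maximum principle yields $W\le C\sigma^{-2}e^{CLT}\le C\sigma^{-m}$. In particular, the solution exists on $[0,T]$.

\step{4}{Local evolution of the total variation}
We have $\partial_tU+\nabla\cdot(UV)=uD_tW+\tilde rU$. Multiply this by $\varphi=\phi^2$, insert \eqref{eqW}, and integrate. As $P\cdot\nu=0$, integration by parts gives
\begin{align*}
\int_\Om\varphi\nabla\cdot\big(u(P\cdot\nabla)P\big)&=\int_{\partial\Om}\varphi u\,\nu\cdot(P\cdot\nabla)P+\int_\Om(P\cdot\nabla\varphi)\nabla\cdot(uP)+uP\cdot D^2\varphi P,\\
-\int_\Om\varphi uP\cdot\nabla(\nabla\cdot b)&=\int_\Om(\nabla\cdot b)\big(\varphi\nabla\cdot(uP)+uP\cdot\nabla\varphi\big).
\end{align*}
By \eqref{Lam}, $|\nabla\cdot(uP)|\le U+u\sqrt{d\Lambda}$. Using \eqref{bdry}, $u\le C$, and Young's inequality, we arrive at
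\begin{align}
\frac d{dt}\int_\Om\phi^2U+\frac12\int_\Om\phi^2u\Lambda\le{}&C\int_\Om U\big(L\phi^2+|\phi\nabla\phi|\big)\nonumber\\
&+C\int_\Om\big(L^2\phi^2+|\nabla\phi|^2+|\phi D^2\phi|\big)+C\int_{\partial\Om}\phi^2.\label{locBV}
\end{align}
For $\phi=1$, this inequality, \eqref{Lam}, and the previous Steps give the $H^2$ bound in \eqref{u2}.

Now let $R\le R_0:=\min\{t,1/L\}$. By \eqref{cacc},
\[
\int_{t-R}^t\int_{\Om\cap B_{2R}(y)}U\le CR^d.
\]
Hence $\int_{\Om\cap B_{2R}(y)}U(s)\le CR^{d-1}$ for some $s\in(t-R,t)$. Let $\phi$ be a standard cutoff for $B_R(y)$ in $B_{2R}(y)$. The right-hand side of \eqref{locBV} is then at most $CR^{-1}\int_{\Om\cap B_{2R}(y)}U+CR^{d-2}$. Integration over $(s,t)$ gives
\[
\int_{\Om\cap B_R(y)}U(t)\le CR^{d-1}.
\]
A ball of radius $R>R_0$ is covered by $C(R/R_0)^d$ balls of radius $R_0$, and \eqref{frost} follows.
\end{proof}

\section{Comparison with classical solutions}\label{Scomp}
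Let $u$ and $w$ be as in Section \ref{Sclass}. The effect of using a signal $\hat v$ in place of $w$ is measured by
\[
\cR[\hat v](t):=\int_0^t\!\!\int_\Om|\hat v-w|+\big|\nabla\cdot\big(u(\Phi(\nabla\hat v)-\Phi(\nabla w))\big)\big|.
\]

\subsection{A relative entropy}
Fix an even convex $\beta_0\in C^2(\R)$ with $\beta_0(s)=|s|$ for $|s|\ge1$. Set
\[
\beta(s):=\sigma\beta_0\Big(\frac{s-1}\sigma\Big),\qquad H(k,l):=l\,\beta(k/l)\qquad\text{for }k\ge0,\ l>0.
\]
The partial derivatives of $H$ are $H_1=\beta'(s)$ and $H_2=\beta(s)-s\beta'(s)$, evaluated at $s=k/l$. One checks directly that
\begin{subequations}\label{H}
\begin{align}
&|k-l|\le H\le|k-l|+\sigma l,\qquad0\le H_{11}\le C/(\sigma l),\\
&|H_1|\le1,\qquad(k-l)H_1\ge0,\qquad0\le H_1+H_2\le\sigma,\label{H2}\\
&kH_{11}+lH_{12}=kH_{12}+lH_{22}=0.\label{Hhom}
\end{align}
\end{subequations}
For $l$ and $w$ in a bounded set, \eqref{H2} and the assumptions on $r$ imply
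\begin{align}
H_1f_c(k,\hat v)+H_2f_c(l,w)&=H_1(k-l)r(k,\hat v)+H_1l\big(r(k,\hat v)-r(l,w)\big)+(H_1+H_2)f_c(l,w)\nonumber\\
&\le C\big(|k-l|+|\hat v-w|+\sigma\big).\label{react}
\end{align}

\begin{Lemma}\label{Lmono}
Let $F:[0,\infty)^2\to\R$ be positively homogeneous of degree one, nondecreasing in its first argument, and nonincreasing in its second. Then, for $k,k'\ge0$ and $l,l'>0$,
\[
F(k,k')\big(H_1(k',l')-H_1(k,l)\big)+F(l,l')\big(H_2(k',l')-H_2(k,l)\big)\le0.
\]
\end{Lemma}
\begin{proof}
The left-hand side equals $\int_{k/l}^{k'/l'}\beta''(s)\big(F(k,k')-F(sl,sl')\big)\,ds$. If $k/l<s<k'/l'$, then $k<sl$ and $k'>sl'$, so the integrand is nonpositive. If $k'/l'<s<k/l$, then both its sign and the orientation are reversed.
\end{proof}

\subsection{Entropy solutions}
\begin{Lemma}\label{Lent}
We have $c\in C([0,T];L^2(\Om))$ and, for $t\le T$,
\[
\sup_{s\le t}\|c(s)-u(s)\|_1\le C\big(\|c_0-u_0\|_1+\sigma+\cR[v](t)\big).
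\]
\end{Lemma}
\begin{proof}
Write $\hat b:=\chi\Phi(\nabla v)$ and, as before, $P:=\Phi(\nabla\ln u)$.

\step{1}{Continuity in time}
By \eqref{weak} and \eqref{heatBV},
\[
\Big|\frac d{dt}\|S_\tau c\|_2^2\Big|=2\Big|\int_\Om-J\cdot\nabla S_{2\tau}c+f_c(c,v)S_{2\tau}c\Big|\le C(1+\|c\|_{BV})
\]
uniformly in small $\tau>0$. Hence $\|c(\cdot)\|_2$ is continuous on $[0,T]$. Together with weak continuity, this gives strong continuity.

\step{2}{Entropies depending on $(t,x)$}
Let $\Gamma(t,x,k)$ be $C^2$, convex in $k$, and compactly supported in $(t,x)\in\Om_T$. We claim that
\begin{equation}\label{entgen}
\int_{\Om_T}-\Gamma_t+J\cdot(\nabla_x\Gamma_k+\Gamma_{kk}\nabla c)-f_c(c,v)\Gamma_k+\int_0^T\!\!\int k\Gamma_{kk}(1-\hat b\cdot e_c)\,d\mu_c\,dt\le0,
\end{equation}
where $k=c$ in the first integral. Consider first $\Gamma=\varphi(t,x)\Gamma_0(k)$ with $\varphi\ge0$. If $\Gamma_0'=\cT$, then \eqref{entgen} is \eqref{ent}, by \eqref{chain} and $\frac12(\cT^2)'=k\cT'$. If $\Gamma_0$ is affine, equality holds by \eqref{weak}. Thus \eqref{entgen} holds when $\Gamma_0''$ is a nonnegative step function and, by uniform approximation of $\Gamma_0''$, for every convex $\Gamma_0\in C^2$. The mollification in $(t,x)$ of a general $\Gamma$ is a superposition of such products. Removing the mollification proves the claim.

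\step{3}{A local inequality}
Choose $\Gamma=\varphi(t,x)H(k,u(t,x))$ with $0\le\varphi\in C_c^\infty(\Om_T)$. We write \eqref{equ} as
\[
\partial_tu=\nabla\cdot\tilde J+\varrho,\qquad\tilde J:=u(P-\hat b),\qquad\varrho:=f_c(u,w)+\nabla\cdot\big(u(\hat b-b)\big).
\]
The field $\tilde J$ is continuous, has integrable divergence, and is tangential on $\partial\Om$. From now on, $H$, $H_1$, and $H_2$ are evaluated at $(c,u)$, except under $d\mu_c$. By \eqref{chain} and \eqref{Hhom},
\[
-\int_\Om\varphi H_2\nabla\cdot\tilde J=\int_\Om H_2\tilde J\cdot\nabla\varphi+\varphi\tilde J\cdot\nabla H_2-\int\varphi kH_{11}(P-\hat b)\cdot e_c\,d\mu_c.
\]
After this is inserted into \eqref{entgen}, the singular terms add up to $\int\varphi kH_{11}(1-P\cdot e_c)\,d\mu_c\ge0$. As for the absolutely continuous terms, \eqref{Hhom} and the monotonicity of $\Phi$ give
\[
J\cdot\nabla H_1+\tilde J\cdot\nabla H_2=c^2H_{11}\Big(\Phi\Big(\frac{\nabla c}c\Big)-\Phi\Big(\frac{\nabla u}u\Big)\Big)\cdot\Big(\frac{\nabla c}c-\frac{\nabla u}u\Big)\ge0
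\]
where $c>0$, while $\nabla H_1=\nabla H_2=0$ a.e.\ where $c=0$. Therefore
\begin{equation}\label{kato}
\int_{\Om_T}-H\partial_t\varphi+(H_1J+H_2\tilde J)\cdot\nabla\varphi\le\int_{\Om_T}\varphi\big(H_1f_c(c,v)+H_2\varrho\big).
\end{equation}

\step{4}{The boundary}
By approximation we may take $\varphi=\theta(t)\phi_\tau(x)$, where $0\le\theta\in C_c^\infty(0,T)$ and $\phi_\tau:=\min\{1,\rho/\tau\}$. As $\tau\to0$, the term with $\tilde J$ vanishes, since $\tilde J$ is continuous and tangential. For $\psi\in C_c^\infty((0,T)\times\overline\Om)$, \eqref{weak} gives
\[
\int_{\Om_T}\psi J\cdot\nabla\phi_\tau=\int_{\Om_T}(1-\phi_\tau)\big(J\cdot\nabla\psi-c\,\partial_t\psi-f_c(c,v)\psi\big)\to0.
\]
The bounded function $H_1$ belongs to $BV(\Om)$ for a.a.\ $t$, so it has a boundary trace. It follows that
\[
\limsup_{\tau\to0}\Big|\int_{\Om_T}\theta H_1J\cdot\nabla\phi_\tau\Big|\le\|J\|_{L^\infty(\Om_T)}\|\theta\operatorname{tr}H_1-\psi\|_{L^1((0,T)\times\partial\Om)},
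\]
and the right-hand side can be made arbitrarily small. Thus \eqref{kato} yields
\[
\frac d{dt}\int_\Om H\le\int_\Om H_1f_c(c,v)+H_2\varrho
\]
in the sense of distributions. We conclude with Step 1, \eqref{H}, \eqref{react}, and Gronwall's lemma.
\end{proof}

\subsection{The particle system}
\begin{Lemma}\label{Lpart}
For $t\le T$,
\[
\E\sup_{s\le t}\|c_N(s)-u(s)\|_1\le C\big(\|c_0-u_0\|_1+\sigma+\E\cR[v_N](t)+\sigma^{-m}\sqrt{\vartheta_N}\big).
\]
\end{Lemma}
\begin{proof}
Set $\bar u:=\Pi u$ and $\psi_i:=H_i(c_N,\bar u)$, $i=1,2$. These functions are constant on compartments, and $|\psi_i|\le2$. By \eqref{u1} and \eqref{u2},
\begin{equation}\label{ubar}
|\bar u-u|+|\ln\bar u-\ln u|\le C\sigma^{-m}h.
\end{equation}
As functions of $s=k/l$, the $H_i$ are $C/\sigma$-Lipschitz and constant on either side of $[\frac12,\frac32]$. They are therefore $C/\sigma$-Lipschitz also as functions of $s^2$ and of $\ln s$. This gives
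\[
|\psi_i(y)-\psi_i(x)|\le C\sigma^{-m}\big(|c_N^2(y)-c_N^2(x)|+|\ln\bar u(y)-\ln\bar u(x)|\big),
\]
and so, by Lemma \ref{Lapri},
\begin{equation}\label{psiTV}
\E\int_0^T[\psi_i]_\delta\,dt\le C\sigma^{-m}.
\end{equation}

We apply Dynkin's formula with $\Gamma=H(k,\bar u(t,x))$. Let us call a term \emph{negligible} if the integral of its absolute value over $(0,T)$ has expectation at most $C\sigma^{-m}\sqrt{\vartheta_N}$. Since $\Gamma_{kk}\le C\sigma^{-m}$, Lemma \ref{Lapri} shows that the second terms in \eqref{moves} and \eqref{births} are negligible. By \eqref{self} and \eqref{psiTV}, so is the error made in replacing $\cJ_N$ by $\cJ[c_N,v_N]$. Up to negligible terms, the drift is thus at most
\begin{equation}\label{drift}
\int_\Om\psi_2\,\partial_tu+\langle\cJ[c_N,v_N],\psi_1\rangle_\delta+\int_\Om\psi_1f_c(c_N,v_N).
\end{equation}
For fixed $x$, $y$, and $v_N$, the flux $\cJ[\hat c,v_N](x,y)$ is a function of $(\hat c(x),\hat c(y))$ of the kind considered in Lemma \ref{Lmono}. Hence
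\[
\langle\cJ[c_N,v_N],\psi_1\rangle_\delta\le-\langle\cJ[\bar u,v_N],\psi_2\rangle_\delta.
\]
We now apply Lemma \ref{Lcons} twice, with $(\phi,\phi^\sharp)=(-\ln u,-\ln\bar u)$ and with $\phi=\phi^\sharp=v_N$. In view of \eqref{u2}, \eqref{ubar}, \eqref{psiTV}, and Lemma \ref{Lapri}, the difference
\[
\langle\cJ[\bar u,v_N],\psi_2\rangle_\delta-\int_\Om\psi_2\,\nabla\cdot\big(u\Phi(\nabla\ln u)-\chi u\Phi(\nabla v_N)\big)
\]
is negligible. By \eqref{equ}, and again up to negligible terms, \eqref{drift} is at most
\[
\chi\int_\Om\psi_2\,\nabla\cdot\big(u(\Phi(\nabla v_N)-\Phi(\nabla w))\big)+\int_\Om\psi_1f_c(c_N,v_N)+\psi_2f_c(\bar u,w).
\]
The last integral is estimated by \eqref{react}.

It remains to bound the martingale $M$. As $|H_1|\le1$, each event changes $\int H(c_N,\bar u)$ by at most $2/N$. The total event rate is at most $CN\int c_N(\delta^{-1}+|r(c_N,v_N)|)$. By Lemma \ref{Lapri} and Doob's inequality,
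\[
\E\sup_{t\le T}M_t^2\le\frac C{N\delta}\le\frac C{n\delta}.
\]
Using \eqref{H} and \eqref{ubar}, we obtain
\[
\|c_N(t)-u(t)\|_1\le\|c_0-u_0\|_1+C\sigma+C\int_0^t\|c_N-u\|_1\,ds+C\cR[v_N](t)+X_N,
\]
where $X_N\ge0$ does not depend on $t$ and $\E X_N\le C\sigma^{-m}\sqrt{\vartheta_N}$. Gronwall's lemma, applied pathwise, finishes the proof.
\end{proof}

\section{Convergence for the coupled system}\label{Sconv}
It remains to control $\cR$ by the error in the density. This is where \eqref{frost} is needed.

\begin{Lemma}\label{Lcoup}
Let $0\le\hat c\in L^\infty(\Om_T)$, and let $\hat v$ solve \eqref{sysv} with $c$ replaced by $\hat c$, $\partial_\nu\hat v=0$, and $\hat v(0)=v_0$. Then, for $t\le T$,
\[
\cR[\hat v](t)\le C\int_0^t(L+s^{-1/2})\sup_{\tau\le s}\|\hat c(\tau)-c(\tau)\|_1\,ds+C\sqrt\eps\big(1+\|\hat c\|^2_{L^{p_*}(\Om_T)}\big).
\]
\end{Lemma}
\begin{proof}
Let $z:=\hat v-w$. Since $D\Phi$ is bounded and Lipschitz, \eqref{bbounds} and \eqref{u1} give
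\begin{equation}\label{Rz}
\cR[\hat v](t)\le C\int_{\Om_t}|z|+(L+|\nabla u|)|\nabla z|+|D^2z|.
\end{equation}
By \eqref{wduh}, $z=z^0+\cD F$, where
\[
z^0(t):=-D_v\int_0^{\eps^2}S_{t+s}\Delta v_0\,ds,\qquad F:=f_v(\hat c,\hat v)-S_{\eps^2}f.
\]

\step{1}{The data}
By \eqref{gauss}, $|z^0|+|\nabla z^0|\le C\eps$ and $\|D^2z^0\|_{L^1(\Om_T)}\le C\eps^2L$. So $z^0$ contributes at most $C\eps L\le C\sqrt\eps$ to \eqref{Rz}. As $f_v$ is Lipschitz, Duhamel's formula, Gronwall's lemma, and \eqref{heatBV} yield
\begin{align*}
&\|F\|_{L^{p_*}(\Om_T)}\le C\big(1+\|\hat c\|_{L^{p_*}(\Om_T)}\big),\\
&\|F(s)\|_1\le C\sup_{\tau\le s}\|\hat c(\tau)-c(\tau)\|_1+C\min\{1,\eps\|f(s)\|_{BV}\}.
\end{align*}
The function $\|f(\cdot)\|_{BV}$ is integrable. Splitting the integral at $s=\eps$, we find that
\[
\int_0^T(L+s^{-1/2})\min\{1,\eps\|f(s)\|_{BV}\}\,ds\le C\sqrt\eps.
\]
It therefore suffices to bound the contribution of $\cD F$ to \eqref{Rz} by
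\begin{equation}\label{goal}
C\int_0^t(L+s^{-1/2})\|F(s)\|_1\,ds+C\eps\big(1+\|F\|^2_{L^{p_*}(\Om_T)}\big).
\end{equation}
For the terms without $\nabla u$, this follows from \eqref{gauss} and \eqref{CZ}.

\step{2}{The term $|\nabla u||\nabla\cD F|$}
We split the Duhamel integral according to whether the elapsed time $\tau$ is smaller or larger than $\eps^4$. By \eqref{gauss} and H\"older's inequality, the gradient of the first part is bounded pointwise by
\[
C(\eps^4)^{\frac12-\frac{d+2}{2p_*}}\|F\|_{L^{p_*}(\Om_T)}=C\eps\|F\|_{L^{p_*}(\Om_T)},
\]
and we use \eqref{u1}. For the second part, cover $\Om$ by balls of radius $\sqrt\tau$. Then \eqref{gauss} and \eqref{frost} give, for every $y\in\Om$,
\[
\int_\Om|\nabla_x\cK_\tau(x,y)|\,|\nabla u(s+\tau,x)|\,dx\le C\Big(\frac1\tau+\frac L{\sqrt\tau}+\frac1{\sqrt\tau\,(s+\tau)}\Big).
\]
The integral of the right-hand side over $\tau\in(\eps^4,T)$ is at most $C(L+s^{-1/2})$. Fubini's theorem now gives \eqref{goal}.
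\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Set
\[
A_N(t):=\E\sup_{s\le t}\|c_N(s)-c(s)\|_1,\qquad\omega(\sigma):=\|S_{\sigma^2}c_0-c_0\|_1.
\]
Domination by a Yule process shows that $A_N(T)\le C$.

\step{1}{A recursive inequality}
We combine Lemmas \ref{Lent} and \ref{Lpart} through the triangle inequality. The terms $\cR[v]$ and $\E\cR[v_N]$ are estimated by Lemma \ref{Lcoup}, with $\hat c=c$ and $\hat c=c_N$, and by Lemma \ref{Lapri}. This gives a constant $C_*$ such that, for all $0<\sigma\le\eps\le e^{-1}$ and $t\le T$,
\[
A_N(t)\le C_*\big(\omega(\sigma)+\sqrt\eps+\sigma^{-m}\sqrt{\vartheta_N}\big)+C_*\int_0^t(L+s^{-1/2})A_N(s)\,ds.
\]
Let $0\le t_0<t_1\le T$ with $t_1-t_0\le1/(8C_*)$. The integral over $(0,t_0)$ is at most $CLA_N(t_0)$. Further, $e^{C_*L(t_1-t_0)}\le\eps^{-1/8}$ and $L\le C\eps^{-1/8}$. Gronwall's lemma on $[t_0,t_1]$ therefore yields
\begin{equation}\label{rec}
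A_N(t_1)\le C\eps^{-1/4}\big(A_N(t_0)+\omega(\sigma)+\sqrt\eps+\sigma^{-m}\sqrt{\vartheta_N}\big).
\end{equation}

\step{2}{Convergence of the density}
We have $A_N(0)\le\vartheta_N$. If $A_N(t_0)\to0$, then letting first $N\to\infty$, then $\sigma\to0$, and finally $\eps\to0$ in \eqref{rec} shows that $A_N(t_1)\to0$. Finitely many such steps reach $T$.

If $c_0\in BV(\Om)$, then $\omega(\sigma)\le C\sigma$ by \eqref{heatBV}. Suppose that $A_N(t_0)\le C\vartheta_N^{\kappa_0}$ for some $\kappa_0>0$. For large $N$, choose
\[
\sigma=\eps=\vartheta_N^{\kappa_1},\qquad\kappa_1:=\min\Big\{2\kappa_0,\frac1{2m+1}\Big\}.
\]
Every term in the bracket in \eqref{rec} is then at most $C\sqrt\eps$, so $A_N(t_1)\le C\vartheta_N^{\kappa_1/4}$. By induction, $A_N(T)$ is bounded by a constant times a positive power of $\vartheta_N$.

\step{3}{Convergence of the signal}
Fix $q\in(d+2,p_*)$. By Duhamel's formula, \eqref{gauss}, Gronwall's lemma, and interpolation, there is $\lambda\in(0,1)$ with
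\[
\sup_{t\le T}\|v_N-v\|_{C^1(\overline\Om)}\le C\|c_N-c\|_{L^q(\Om_T)}\le C\|c_N-c\|_{L^1(\Om_T)}^\lambda\|c_N-c\|_{L^{p_*}(\Om_T)}^{1-\lambda}.
\]
By H\"older's inequality and Lemma \ref{Lapri}, the expectation is at most $CA_N(T)^\lambda$.
\end{proof}

\section{The regime $n\delta\to0$}\label{Sfrozen}
\begin{proof}[\bf Proof of Theorem \ref{frozen}]
Here $\eta(x):=nc_N(x)$ is the occupation number of $Q_x$. Write $D:=\eta(x)-\eta(y)$. Constants may now depend on $\psi$, and we take $T\ge t$.

\step{1}{Differences larger than one are rare}
Let $\eta(x)\ge1$. If $D\ge1$, then $\alpha(x,y)\ge G(0)\ge1$, with $\alpha(x,y)=G(0)$ for $D=1$. If $D\le0$, the argument of $G$ in $\alpha$ is at most $-(1-D)/(\delta\eta(y))$. Since $sG(-s)\le1$ for $s>0$,
\begin{equation}\label{uphill}
(1-D)\alpha(x,y)\le\delta\eta(y)\qquad\text{for }D\le0.
\end{equation}
A move between different compartments changes $\|c_N\|_2^2$ by exactly $2(1-D)/(Nn)$. Consequently,
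\[
\frac d{dt}\E\|c_N\|_2^2+\frac2{n\delta}\,\E\iint\gamma_\delta\,c_N(x)(D-1)_+\le2\,\E\iint\gamma_\delta\,c_N(x)c_N(y)\le2\,\E\|c_N\|_2^2.
\]
It follows that
\begin{equation}\label{rare}
\sup_{t\le T}\E\|c_N\|_2^2\le C,\qquad\E\int_0^T\!\!\iint\gamma_\delta\,c_N(x)(D-1)_+\,dt\le Cn\delta.
\end{equation}

\step{2}{The flux is almost a gradient}
Set $\Theta:=G(0)\eta(\eta+1)/(2n)$. We claim that, for $D\ge0$,
\begin{equation}\label{grad}
|\cJ_N(x,y)-\Theta(x)+\Theta(y)|\le Cc_N(x)(D-1)_++Cn\delta\,c_N(x)c_N(y).
\end{equation}
For $D=0$ the left-hand side vanishes. For $D=1$ it equals $c_N(y)\alpha(y,x)$, and \eqref{uphill} applies. For $D\ge2$, both $|\cJ_N|$ and $\Theta(x)-\Theta(y)$ are at most $Cc_N(x)(D-1)$.

\step{3}{Conclusion}
Let $\bar\psi:=\Pi\psi$, so that $|\bar\psi(y)-\bar\psi(x)|\le C(\delta+|y-x|)$. The drift of $\int c_N\psi$ is $\langle\cJ_N,\bar\psi\rangle_\delta$, and its martingale part has variance at most $C\delta/N$. Fix $R>1$. The pairs with $|y-x|>R\delta$ contribute at most $C\|c_N\|_1\int_{|z|>R}(1+|z|)\gamma(z)\,dz$ to the drift. On the other pairs we replace $\cJ_N$ by $\Theta(x)-\Theta(y)$. By \eqref{rare} and \eqref{grad}, the expected time integral of the error is at most $CRn\delta$.

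Number the compartments consecutively. For small $\delta$, the remaining term is
\[
\frac h\delta\sum_i\Theta_i\sum_{k\in\mathbb Z}\pi_k(\bar\psi_{i+k}-\bar\psi_i),\qquad\pi_k:=\frac1h\int_0^h\!\!\int_{kh}^{(k+1)h}\gamma_\delta\,\mathbf 1_{\{|y-x|\le R\delta\}}\,dy\,dx.
\]
We have $\pi_k=\pi_{-k}$, $\sum_k\pi_k(kh)^2\le C\delta^2$, and $|\bar\psi_{i+k}+\bar\psi_{i-k}-2\bar\psi_i|\le C(kh)^2$. So this term is at most $C\delta\|\Theta\|_1\le Cn\delta\|c_N\|_2^2$ in absolute value. We let $N\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{ACM} F.~Andreu, V.~Caselles, J.~M.~Maz\'on, A strongly degenerate quasilinear equation: the parabolic case, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 415--453.
\bibitem{AMRT} F.~Andreu-Vaillo, J.~M.~Maz\'on, J.~D.~Rossi, J.~J.~Toledo-Melero, \emph{Nonlocal Diffusion Problems}, American Mathematical Society, 2010.
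\bibitem{BBNS} N.~Bellomo, A.~Bellouquid, J.~Nieto, J.~Soler, Multiscale biological tissue models and flux-limited chemotaxis for multicellular growing systems, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 1179--1207.
\bibitem{BW1} N.~Bellomo, M.~Winkler, A degenerate chemotaxis system with flux limitation: maximally extended solutions and absence of gradient blow-up, \emph{Comm. Partial Differential Equations} 42 (2017), 436--473.
\bibitem{BW2} N.~Bellomo, M.~Winkler, Finite-time blow-up in a degenerate chemotaxis system with flux limitation, \emph{Trans. Amer. Math. Soc. Ser. B} 4 (2017), 31--67.
\bibitem{Bre} Y.~Brenier, Extended Monge--Kantorovich theory, in: \emph{Optimal Transportation and Applications}, Lecture Notes in Math. 1813, Springer, 2003, 91--121.
\bibitem{Bus} J.~J.~Bussgang, \emph{Crosscorrelation functions of amplitude-distorted Gaussian signals}, MIT Research Laboratory of Electronics, Technical Report 216, 1952.
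\bibitem{CCCSS} J.~Calvo, J.~Campos, V.~Caselles, O.~S\'anchez, J.~Soler, Flux-saturated porous media equations and applications, \emph{EMS Surv. Math. Sci.} 2 (2015), 131--218.
\bibitem{CW} R.~R.~Coifman, G.~Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.
\bibitem{CM} M.~G.~Crandall, A.~Majda, Monotone difference approximations for scalar conservation laws, \emph{Math. Comp.} 34 (1980), 1--21.
\bibitem{DKSS} A.~Dietrich, N.~Kolbe, N.~Sfakianakis, C.~Surulescu, Multiscale modeling of glioma invasion: from receptor binding to flux-limited macroscopic PDEs, arXiv:2010.03277.
\bibitem{EI} S.~D.~Eidel'man, S.~D.~Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, \emph{Trans. Moscow Math. Soc.} 23 (1970), 179--242.
\bibitem{FT} N.~Fournier, M.~Toma\v{s}evi\'c, Particle approximation of the doubly parabolic Keller--Segel equation in the plane, arXiv:2211.09627.
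\bibitem{Lie} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{MP} R.~J.~McCann, M.~Puel, Constructing a relativistic heat flow by transport time steps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2539--2580.
\bibitem{PVW} B.~Perthame, N.~Vauchelet, Z.~Wang, The flux limited Keller--Segel system; properties and derivation from kinetic equations, \emph{Rev. Mat. Iberoam.} 36 (2020), 357--386.
\bibitem{Rez} F.~Rezakhanlou, Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$, \emph{Comm. Math. Phys.} 140 (1991), 417--448.
\bibitem{Ros} P.~Rosenau, Tempered diffusion: a transport process with propagating fronts and inertial delay, \emph{Phys. Rev. A} 46 (1992), R7371--R7374.
\bibitem{St} A.~Stevens, The derivation of chemotaxis equations as limit dynamics of moderately interacting stochastic many-particle systems, \emph{SIAM J. Appl. Math.} 61 (2000), 183--212.
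\bibitem{Yu} V.~I.~Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.
\bibitem{Zrev} A.~Zhigun, Flux limitation mechanisms arising in multiscale modelling of cancer invasion, arXiv:2109.14009.
\bibitem{Z} A.~Zhigun, Global entropy solutions to a degenerate parabolic-parabolic chemotaxis system for flux-limited dispersal, arXiv:2401.03887.
\end{thebibliography}

\appendix
\section{Consistency of the nonlocal flux}\label{App}
The following estimate is deterministic. It includes the boundary layer created by the rejection of steps that leave $\Om$.

\begin{Lemma}\label{Lcons}
Let $h\le\delta\le1$ and $K\ge1$. Assume that
\[
\|u\|_{W^{1,\infty}(\Om)}\le K,\qquad\phi\in H^2(\Om),\qquad\partial_\nu\phi=0,\qquad|\phi^\sharp-\phi|\le Kh,\qquad|\psi|\le2.
\]
Then, with $C$ depending only on $\Om$,
\[
\Big|\langle j[\Pi u,\phi^\sharp],\psi\rangle_\delta+\int_\Om\psi\,\nabla\cdot\big(u\Phi(\nabla\phi)\big)\Big|\le CK^2\Big(\sqrt\delta+\frac h\delta\Big)\big(1+[\psi]_\delta+\|\phi\|_{H^2}^2\big).
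\]
\end{Lemma}
\begin{proof}
Extend $\psi$ by zero, and extend $u$ and $\phi$ to compactly supported functions on $\R^d$ with comparable norms. Set
\[
k(x,z):=u(x)\,g(z\cdot\nabla\phi(x)),\qquad K_1:=K(1+\|\phi\|_{H^2}).
\]
Then $k$ is odd in $z$, $|k|\le CK$, and $\|\nabla_xk(\cdot,z)\|_{L^2(\R^d)}\le CK_1(1+|z|)$. We show that each error below is at most
\[
CK_1\sqrt\delta\,(1+[\psi]_\delta)^{1/2}+CK^2\frac h\delta[\psi]_\delta.
\]
The claim then follows from Young's inequality.

\step{1}{Replacing the flux by $k$}
For $x$ and $y=x+\delta z$ in $\Om$, Taylor's formula gives
\[
\big|j[\Pi u,\phi^\sharp](x,y)-k(x,z)\big|\le CK^2\frac h\delta+CK\delta\Big(1+|z|+|z|^2\int_0^1|D^2\phi(x+\tau\delta z)|\,d\tau\Big).
\]
With respect to $\gamma(z)\,dz\,dx$ on this set of pairs, the last summand has $L^2$ norm at most $CK_1\delta$. The quotient $(\psi(y)-\psi(x))/\delta$ has $L^1$ norm $[\psi]_\delta$ and $L^2$ norm at most $2([\psi]_\delta/\delta)^{1/2}$. So we may replace the flux by $k$. Changing variables in the term containing $\psi(y)$ and using that $k$ is odd, we are left with $I_1+I_2$, where
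\begin{align*}
I_1&:=-\frac12\int_\Om\psi(x)\int_{\{x+\delta z\in\Om\}}\frac{k(x+\delta z,z)-k(x,z)}\delta\,\gamma(z)\,dz\,dx,\\
I_2&:=\frac1\delta\int_\Om\psi(x)\int_{\{x+\delta z\notin\Om\}}k(x,z)\,\gamma(z)\,dz\,dx.
\end{align*}

\step{2}{The interior term}
We have $|\{x\in\Om:x+\delta z\notin\Om\}|\le C\delta|z|$. Hence removing the restriction $x+\delta z\in\Om$ from $I_1$ costs at most $CK_1\sqrt\delta$. What remains equals
\begin{equation}\label{I1}
-\frac12\int_0^1\!\!\int_{\R^d}\!\int_{\R^d}\psi(x-\tau\delta z)\,z\cdot\nabla_xk(x,z)\,\gamma(z)\,dx\,dz\,d\tau.
\end{equation}
The function $\omega_\psi(a):=\|\psi(\cdot+a)-\psi\|_{L^1(\R^d)}$ is subadditive, and $\int\omega_\psi(\delta z)\gamma(z)\,dz\le\delta([\psi]_\delta+C)$. Averaging $\omega_\psi(a)\le\omega_\psi(a')+\omega_\psi(a-a')$ over $|a'|\le\delta$ gives $\omega_\psi(a)\le C\delta(1+[\psi]_\delta)$ for $|a|\le\delta$. By subadditivity, for all $a$,
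\[
\|\psi(\cdot+a)-\psi\|_{L^2(\R^d)}^2\le4\omega_\psi(a)\le C(\delta+|a|)(1+[\psi]_\delta).
\]
We may thus replace $\psi(x-\tau\delta z)$ by $\psi(x)$ in \eqref{I1}. By \eqref{key2}, the result is $-\int_\Om\psi\,\nabla\cdot(u\Phi(\nabla\phi))$.

\step{3}{The boundary term}
Fix a collar of $\partial\Om$ in which $\rho$ is the distance function. Points $x$ outside the collar contribute at most $CK\delta$ to $I_2$, by the Gaussian decay of $\gamma$. For $x$ in the collar, let $e:=\nabla\rho(x)$ and
\[
E_x:=\{z:\ \rho(x)+\delta z\cdot e\le0\}.
\]
If $z$ lies in the symmetric difference of $E_x$ and $\{z:x+\delta z\notin\Om\}$, then $|\rho(x)+\delta z\cdot e|\le C\delta^2|z|^2$. Along a normal segment, $e$ is constant and $\rho$ has slope one. So, for fixed $z$, the last inequality confines $x$ to a set of measure at most $C\delta^2|z|^2$. Replacing the inner domain of integration in $I_2$ by $E_x$ therefore costs at most $CK\delta$.

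Let $\xi'$ be the component of $\nabla\phi(x)$ orthogonal to $e$. The half-space $E_x$ is invariant under reversal of the components of $z$ orthogonal to $e$, so $\int_{E_x}g(z\cdot\xi')\gamma(z)\,dz=0$. Since $g$ is Lipschitz,
\[
\Big|\int_{E_x}k(x,z)\gamma(z)\,dz\Big|\le CK|\nabla\phi\cdot e|\int_{E_x}|z\cdot e|\gamma(z)\,dz\le CK|\nabla\phi\cdot\nabla\rho|\,e^{-\rho^2/(2\delta^2)}.
\]
The Neumann condition means that $\nabla\phi\cdot\nabla\rho\in H_0^1(\Om)$. Hardy's inequality now gives
\[
|I_2|\le CK\delta+CK\Big\|\frac{\nabla\phi\cdot\nabla\rho}\rho\Big\|_2\Big\|\frac\rho\delta\,e^{-\rho^2/(2\delta^2)}\Big\|_2\le CK_1\sqrt\delta.\qedhere
\]
\end{proof}

\end{document}
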